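# Spectral exactness of kinetically balanced Gaussian bases for Dirac–Coulomb operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relativistic electronic structure calculations usually discretise the Dirac operator with Gaussians for the upper spinor and their images under $\sigma\cdot(-\mathrm i\nabla)$ for the lower spinor. Lewin and Séré showed that this *kinetic balance* can produce spurious eigenvalues anywhere in the spectral gap of the Dirac–Coulomb operator. They left open whether this can happen with uncontracted Gaussians. We prove that it cannot. For an atom with any Coulomb coupling $\nu<1$, every complete sequence of such bases gives the eigenvalues in the gap with their correct multiplicities, and nothing else, however the exponents are chosen. For molecules the same holds if the exponents are saturated before the angular cut-off is removed. The proof turns the eigenvalue problem into a pencil problem, by means of a multiplier which leaves all uncontracted Gaussian spaces invariant.

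## 1. Introduction

The most direct way to compute eigenvalues of a selfadjoint operator $T$ is to compress it to finite-dimensional subspaces. In a gap of the essential spectrum this is unreliable, since eigenvalues of the compressions may accumulate at points of the resolvent set. This is called *spectral pollution*. All bound states of a Dirac operator lie in such a gap.

The standard remedy in quantum chemistry is the kinetic balance of Stanton and Havriliak [17]; see also [7]. One chooses a space $X$ of upper spinors, almost always spanned by Gaussians centred at the nuclei, and compresses the operator to
$$X\oplus \sigma\cdot(-\mathrm i\nabla)X. \tag{1.1}$$
The completeness of such Gaussian bases was studied by Kutzelnigg [12]. Completeness, however, does not exclude pollution.

The rigorous theory is due to Lewin and Séré [13]; see also [3]. For a class of bounded potentials $V$ they showed that (1.1) pollutes the gap $(-1,1)$ only below $-1+\sup V$. For the Coulomb potential, by contrast, every point of the gap can be made spurious. In [14] they produced this effect with a *contraction* of two Gaussians, that is, a fixed linear combination used as a single basis function. The case of uncontracted Gaussians was left open. Other methods avoid pollution by changing the basis functions [13] or by inverting or squaring the operator [4]. We know of no result which proves that the usual Gaussian method is safe in the presence of a point nucleus.

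In this paper we prove such a result. The method comes from Bögli and Marletta [1, Section 4], who replace $Tx=\lambda x$ by the pencil problem $BTx=\lambda Bx$. If the multiplier $B$ is compatible with the truncation, the computed eigenvalues do not change, but pollution is now confined to the essential numerical range of the pencil. This set need not be convex and may miss the whole gap. Related devices are the coercive forms of Descloux [5] and T-coercivity [2].

The difficulty is to find a multiplier which is compatible with every choice of Gaussian exponents. In the minimax theory of the Dirac operator [6], the natural test operators are multiplication operators or Fourier multipliers. In particular, Müller [15] reached the critical coupling with Fourier multipliers adapted to each partial wave. These operators do not preserve Gaussian spaces. We use instead a fractional integral in the variable $|p|^2$, of which every Gaussian is an eigenfunction. It turns out to satisfy the required Hardy-type inequalities with the critical constant.

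Section 2 constructs this operator; the key inequality is Theorem 2.3. In Section 3 we estimate the numerical range of the multiplied pencil and deduce spectral convergence. Section 4 contains the main results: Theorem 4.2 answers the question left open in [14], and Theorem 4.4 extends the answer to molecules.

We use the following notation. The norm and scalar product of $L^2(\mathbb R^3)$, for any number of components, are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$; the latter is linear in the first argument. The Sobolev spaces are $H^s$, weak convergence is written $\xrightarrow{w}$, and $\mathrm B(\cdot,\cdot)$ is the Beta function. We put $D:=\sigma\cdot(-\mathrm i\nabla)$, so that $|D|=(-\Delta)^{1/2}$. Constants $c,C>0$ may change from line to line. They never depend on the number of Gaussians or on their exponents.

## 2. Definitions and properties of the multiplier

### 2.1. Dirac operators and Gaussian spaces

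Fix distinct points $R_1,\dots,R_M\in\mathbb R^3$ and numbers $\nu_1,\dots,\nu_M\in(0,1)$. Put $r_j:=|x-R_j|$ and $U:=\sum_j\nu_j/r_j$. Throughout, $V$ is a real measurable function such that
$$V+U\text{ is bounded below},\qquad \lim_{|x|\to\infty}V(x)=0,\qquad v:=\operatorname{ess\,sup}V<2. \tag{2.1}$$
Then $|V|\le U+w$, where $w:=\max\{|V|-U,0\}$ is bounded and tends to zero at infinity. We write
$$\mathcal I:=(v-1,1).$$
If $V\le0$, this is the whole gap $(-1,1)$.

By the inequalities of Hardy and Kato, the maps $V:H^1\to L^2$ and $|V|^{1/2}:H^{1/2}\to L^2$ are bounded. In $L^2(\mathbb R^3,\mathbb C^2)\oplus L^2(\mathbb R^3,\mathbb C^2)$ let
$$T_0:=\begin{pmatrix}I&D\\ D&-I\end{pmatrix},\qquad T:=T_0+V,\qquad \operatorname{dom}(T):=\{\Psi\in H^{1/2}:(T_0+V)\Psi\in L^2\}.$$
This is the distinguished selfadjoint realisation [16, 11, 8].

Let $\Omega_{\kappa m}$, $\kappa\in\mathbb Z\setminus\{0\}$, be the orthonormal spherical spinors. The components of $\Omega_{\kappa m}$ are spherical harmonics of degree $\ell=\kappa$ if $\kappa>0$, and $\ell=-\kappa-1$ if $\kappa<0$. We have $(\sigma\cdot\omega)\Omega_{\kappa m}(\omega)=-\Omega_{-\kappa,m}(\omega)$. The degree belonging to $-\kappa$ is denoted by $\ell'$. Thus $\ell'=\ell\pm1$ and $\max\{\ell,\ell'\}=|\kappa|$. A triple $\alpha=(j,\kappa,m)$ is called a *channel*.

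**Definition 2.1** (Gaussian spaces). Fix an angular cut-off $L\in\mathbb N_0$; if $M=1$ we also allow $L=\infty$. For a channel $\alpha$ with $\ell\le L$ and an exponent $a>0$ let
$$g_{\alpha,a}(x):=r_j^{\ell}\,\mathrm e^{-ar_j^2}\,\Omega_{\kappa m}\Big(\frac{x-R_j}{r_j}\Big).$$
The linear span of all these functions is $\mathcal G$. A *Gaussian space* $X$ is the span of finitely many of them. We put $\mathcal L(X):=X\oplus DX$, denote by $P_X$ the orthogonal projection onto $\mathcal L(X)$, and set $T_X:=P_XT|_{\mathcal L(X)}$.

Full shells of uncontracted spherical Gaussians, taken with both spin directions, span a Gaussian space. If $M\ge2$, our constants may depend on $L$.

A function $\phi$ in the channel $\alpha$ has Fourier transform
$$\widehat\phi(p)=\mathrm e^{-\mathrm ip\cdot R_j}F(|p|)\,\Omega_{\kappa m}(p/|p|),\qquad F(k)=k^\ell u(k^2). \tag{2.2}$$
For $\phi=g_{\alpha,a}$ we have $u(y)=(-\mathrm i)^\ell(2a)^{-\ell-3/2}\mathrm e^{-y/(4a)}$. The operator $D$ replaces $\kappa$ by $-\kappa$ and $F(k)$ by $-kF(k)$.

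For $\beta\in\mathbb R$ put $F_\beta(\xi):=\mathrm e^{\beta\xi}F(\mathrm e^\xi)$, and let a tilde denote the unitary Fourier transform in $\xi$. Then $\||D|^s\phi\|=\|F_{s+3/2}\|_{L^2(\mathbb R)}$. We use the well-known diagonalisation of the Coulomb form [9, 18]: for $\phi\in H^{1/2}$,
$$\int\frac{|\phi|^2}{r_j}\,\mathrm dx=\int_{\mathbb R}\gamma_\ell(\tau)\,|\widetilde{F_2}(\tau)|^2\,\mathrm d\tau,\qquad \gamma_\ell(\tau):=\frac1{2\pi}\Big|\mathrm B\Big(\frac12,\frac{\ell+1+\mathrm i\tau}2\Big)\Big|^2. \tag{2.3}$$
The Beta integral shows that $\gamma_\ell(\tau)\le\gamma_\ell(0)$ and that $\gamma_\ell(0)$ decreases with $\ell$. The functional equation of the Gamma function gives
$$\gamma_\ell(\tau)\gamma_{\ell+1}(\tau)=\frac1{(\ell+1)^2+\tau^2}. \tag{2.4}$$
In particular, $\gamma_\ell(0)\le1/\ell$ for $\ell\ge1$, and $\gamma_\ell(0)\gamma_{\ell'}(0)=\kappa^{-2}$.

### 2.2. The multiplier for one centre

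We call $\phi$ in (2.2) *admissible* if $u$ is measurable, bounded and exponentially decaying. Finite sums of such functions are also called admissible.

**Definition 2.2.** Let
$$c_\kappa:=\Big(\frac{\gamma_{\ell'}(0)}{\gamma_\ell(0)}\Big)^{1/2},\qquad d_\kappa:=\frac{c_\kappa}{\mathrm B(\frac12,\frac\ell2+1)}.$$
On admissible functions with a given centre we define $\Lambda$ channel by channel, through
$$(\Lambda u)(y):=d_\kappa\int_0^\infty t^{-1/2}\,u(y+t)\,\mathrm dt. \tag{2.5}$$

Every Gaussian is an eigenfunction:
$$\Lambda g_{\alpha,a}=2d_\kappa\sqrt{\pi a}\;g_{\alpha,a}.$$
Moreover $c_\kappa\le2$. This is clear if $\ell'=\ell+1$. If $\ell'=\ell-1$, then (2.4) gives $c_\kappa^2\le\gamma_{\ell-1}(0)/\gamma_{\ell+1}(0)=(\ell+1)^2/\ell^2\le4$.

**Theorem 2.3.** *Let $\psi$ be admissible with centre $R_j$, and put $N(\psi):=\operatorname{Re}\langle D\psi,D\Lambda\psi\rangle$.*

i) *We have*
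$$\int\frac{|D\psi|^2}{r_j}\,\mathrm dx\le N(\psi),\qquad \int\frac{|\Lambda\psi|^2}{r_j}\,\mathrm dx\le N(\psi),\qquad \||D|^{1/2}\Lambda\psi\|^2\le2N(\psi).$$

ii) *We have $\operatorname{Re}\langle\psi,\Lambda\psi\rangle\ge0$, and $\||D|^{s-1}\Lambda\psi\|\le8\,\||D|^s\psi\|$ for $s=0,1$.*

*Proof.* Different channels with the same centre are orthogonal for all the forms involved, so we consider a single channel. Substituting $y=k^2$ and $y+t=k^2\mathrm e^{2\eta}$ in (2.5) yields
$$(\Lambda F)_{\beta-1}(\xi)=c_\kappa\int_0^\infty F_\beta(\xi+\eta)\,\mathrm e^{(3-\beta)\eta}\varrho(\eta)\,\mathrm d\eta,\qquad \varrho(\eta):=\frac{2\,\mathrm e^{-(\ell+2)\eta}}{\mathrm B(\frac12,\frac\ell2+1)\sqrt{1-\mathrm e^{-2\eta}}}. \tag{2.6}$$
The function $\varrho$ is a probability density on $(0,\infty)$. By the binomial series it is a mixture of exponential densities,
$$\varrho(\eta)=\sum_{n\ge0}\pi_n\,b_n\mathrm e^{-b_n\eta},\qquad b_n:=\ell+2+2n,\quad \pi_n>0,\quad \sum_{n\ge0}\pi_n=1. \tag{2.7}$$

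i) Let
$$\mu(\tau):=\int_0^\infty\varrho(\eta)\,\mathrm e^{\mathrm i\tau\eta}\,\mathrm d\eta=\frac{\mathrm B(\frac12,\frac{\ell+2-\mathrm i\tau}2)}{\mathrm B(\frac12,\frac{\ell+2}2)}=\sum_{n\ge0}\pi_n\frac{b_n}{b_n-\mathrm i\tau}.$$
The numbers $b_n/(b_n-\mathrm i\tau)$ lie on the circle with diameter $[0,1]$. Hence $\mu(\tau)$ lies in the corresponding closed disk, that is,
$$\operatorname{Re}\mu(\tau)\ge|\mu(\tau)|^2. \tag{2.8}$$
Furthermore,
$$\frac{\gamma_{\ell'}(\tau)}{\gamma_{\ell'}(0)}\le\frac{\gamma_{\ell+1}(\tau)}{\gamma_{\ell+1}(0)}=|\mu(\tau)|^2. \tag{2.9}$$
For $\ell'=\ell+1$ there is nothing to prove. For $\ell'=\ell-1$, (2.4) gives $\gamma_{\ell-1}/\gamma_{\ell+1}=((\ell+1)^2+\tau^2)/(\ell^2+\tau^2)$, which decreases in $|\tau|$.

Put $Q:=c_\kappa\int|\mu|^2|\widetilde{F_3}|^2\,\mathrm d\tau$. By (2.6) with $\beta=3$, the Fourier transform of $(\Lambda F)_2$ is $c_\kappa\mu\widetilde{F_3}$. Therefore (2.8) implies
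$$N(\psi)=\operatorname{Re}\int F_3\,\overline{(\Lambda F)_2}\,\mathrm d\xi=c_\kappa\int\operatorname{Re}\mu\;|\widetilde{F_3}|^2\,\mathrm d\tau\ge Q.$$
Note that $\gamma_{\ell'}(0)=c_\kappa/|\kappa|$ and $c_\kappa\gamma_\ell(0)=1/|\kappa|$. Using (2.3) and (2.9), we obtain
$$\int\frac{|D\psi|^2}{r_j}\,\mathrm dx=\int\gamma_{\ell'}|\widetilde{F_3}|^2\,\mathrm d\tau\le\frac Q{|\kappa|},\qquad \int\frac{|\Lambda\psi|^2}{r_j}\,\mathrm dx=c_\kappa^2\int\gamma_\ell|\mu|^2|\widetilde{F_3}|^2\,\mathrm d\tau\le\frac Q{|\kappa|}.$$
Finally, $\||D|^{1/2}\Lambda\psi\|^2=c_\kappa Q\le2Q$.

ii) We have $\langle\psi,\Lambda\psi\rangle=\int F_2\overline{(\Lambda F)_1}\,\mathrm d\xi$. By (2.6) and (2.7), the map $F_2\mapsto(\Lambda F)_1$ has the symbol $c_\kappa\sum_n\pi_nb_n/(b_n-1-\mathrm i\tau)$, whose real part is positive. The norm bounds follow from (2.6) with $\beta=s+3/2$ and Young's inequality, because $c_\kappa\le 2$ and
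$$\int_0^\infty \mathrm e^{3\eta/2}\varrho(\eta)\,\mathrm d\eta=\sum_n\frac{\pi_nb_n}{b_n-3/2}\le4. \qquad\square$$

For $|\kappa|=1$, the symbol inequalities behind the first two estimates in i) are equalities at $\tau=0$. This is why we reach the whole range $\nu_j<1$. As a first consequence, no electronic level can collapse into the negative continuum, whether or not the basis is a good one.

**Corollary 2.4.** *Let $M=1$ and $-U\le V\le0$. For every Gaussian space $X$, exactly $\dim X$ eigenvalues of $T_X$, counted with multiplicity, are larger than $-1$.*

*Proof.* On $\{0\}\oplus DX$ the form of $T+1$ is non-positive. For $\Psi=(\Lambda\psi,D\psi)^t$ with $0\ne\psi\in X$, Theorem 2.3 i) gives $\langle(T+1)\Psi,\Psi\rangle\ge2\|\Lambda\psi\|^2>0$. Both subspaces of $\mathcal L(X)$ have dimension $\dim X$. $\square$

### 2.3. The multiplier for several centres

Diffuse Gaussians with different centres are almost linearly dependent. At momenta $|p|\ge1$, however, the centres can be separated.

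**Proposition 2.5.** *Let $M\ge2$, $L<\infty$ and $s\in\mathbb R$. Let $\phi_j,\phi_j'$ be admissible functions with centre $R_j$ which contain only degrees $\ell\le L+1$.*

i) *If $i\ne j$ and $\widehat{\phi_i}$ is supported in $\{|p|\ge1\}$, then $|\langle|D|^s\phi_i,|D|^s\phi'_j\rangle|\le C\,\||D|^s\phi_i\|\,\||D|^{s-1}\phi'_j\|$.*

ii) *If all $\widehat{\phi_j}$ are supported in $\{|p|\ge1\}$, then $\sum_j\||D|^s\phi_j\|^2\le C\,\||D|^s\sum_j\phi_j\|^2$.*

iii) *If $i\ne j$, then $\int|\phi_i|^2/r_j\,\mathrm dx\le C\|\phi_i\|^2$.*

*Proof.* Let $\mathcal Y$ be the finite-dimensional space of $\mathbb C^2$-valued polynomials on $S^2$ of degree at most $L+1$.

i) Let $Y,Y'\in\mathcal Y$ and take the polar axis along $R_i-R_j$. The azimuthal mean of $Y\cdot\overline{Y'}$ is a polynomial of bounded degree in the cosine of the polar angle. One integration by parts gives
$$\Big|\int_{S^2}\mathrm e^{-\mathrm ik\omega\cdot(R_i-R_j)}\,Y\cdot\overline{Y'}\,\mathrm d\omega\Big|\le\frac Ck\,\|Y\|_{L^2(S^2)}\|Y'\|_{L^2(S^2)}. \tag{2.10}$$
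The claim follows by integration over $k=|p|$.

ii) For every $k>0$ the map $(Y_j)_j\mapsto\sum_j\mathrm e^{-\mathrm ik\omega\cdot R_j}Y_j$ is injective on $\mathcal Y^M$. To see this, suppose that the sum vanishes. Take orthonormal $e_1,e_2\in\mathbb R^3$ such that the numbers $z_j:=R_j\cdot e_1-\mathrm iR_j\cdot e_2$ are distinct. Restrict the sum to the great circle $\omega=e_1\cos\vartheta+e_2\sin\vartheta$ and continue analytically in $z=\mathrm e^{\mathrm i\vartheta}$. We obtain
$$\sum_j\mathrm e^{-\mathrm ikz_jz/2}\,h_j(z)=0,$$
where each $h_j$ is meromorphic at infinity. On a generic ray the exponentials have distinct growth rates, so all $h_j$ vanish. Thus all $Y_j$ vanish on a dense set of great circles, and hence identically.

The Gram matrix of this map is therefore positive definite for every $k>0$. It is continuous in $k$ and, by (2.10), tends to the identity as $k\to\infty$. Hence it is uniformly positive on $[1,\infty)$, which proves ii).

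iii) On each sphere about $R_i$, the maximum of $|\phi_i|^2$ is at most $C$ times its mean. By Newton's theorem, the mean of $1/r_j$ over such a sphere is at most $|R_i-R_j|^{-1}$. $\square$

The following result contains everything we shall need about Gaussians.

**Theorem 2.6.** *Let $K>0$. There exist a linear map $G:\mathcal G\to\mathcal G$, which multiplies each $g_{\alpha,a}$ by a positive number, a function $\mathcal N:\mathcal G\to[0,\infty)$ and constants $\delta,C>0$ such that, for all $\psi\in\mathcal G$ and $\varphi:=G\psi$,*
$$\|\psi\|\le\|\varphi\|, \tag{2.11}$$
$$2\operatorname{Re}\langle D\psi,D\varphi\rangle-\int U\big(|D\psi|^2+|\varphi|^2\big)\,\mathrm dx\ge\delta\,\mathcal N(\psi)+K\|D\psi\|^2-C\int U|\psi|^2\,\mathrm dx, \tag{2.12}$$
$$\|\varphi\|_{H^{1/2}}^2+\int U|D\psi|^2\,\mathrm dx\le C\big(\mathcal N(\psi)+\|\psi\|_{H^1}^2\big). \tag{2.13}$$

*Proof.* Put $t_0:=0$ if $M=1$, and $t_0:=1$ if $M\ge2$. Split $\Lambda=\Lambda'+\Lambda''$, where the integral in (2.5) runs over $(0,t_0)$ for $\Lambda'$ and over $(t_0,\infty)$ for $\Lambda''$.

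Write $\psi=\sum_j\psi_j$, where $\psi_j$ is a combination of Gaussians with centre $R_j$. This decomposition is unique by Proposition 2.5 ii) and the analyticity of $\widehat{\psi_j}$. With a constant $\theta>0$ to be chosen later, define
$$G\psi:=\theta\psi+\sum_j\zeta_j,\qquad \zeta_j:=\Lambda''\psi_j.$$
Then $G$ multiplies $g_{\alpha,a}$ by the positive number $\theta+d_\kappa\int_{t_0}^\infty t^{-1/2}\mathrm e^{-t/(4a)}\,\mathrm dt$. Further let
$$\psi_j^\sharp:=\mathbf 1_{[t_0,\infty)}(|D|)\psi_j,\qquad \psi^\flat:=\mathbf 1_{[0,t_0)}(|D|)\psi,\qquad \mathcal N(\psi):=\sum_jN(\psi_j^\sharp).$$
Thus $\psi=\psi^\flat+\sum_j\psi_j^\sharp$. Since $\Lambda''u$ depends only on the values of $u$ on $[t_0,\infty)$, we have $\zeta_j=\Lambda''\psi_j^\sharp$. If $M=1$, then $\psi^\flat=0$, $\Lambda'=0$ and there are no terms with $i\ne j$ below, so that no constant depends on $L$.

First we show that, for $s=0,1$,
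$$\||D|^s\psi_j^\sharp\|+\||D|^s\Lambda'\psi_j^\sharp\|+\||D|^{s-1}\zeta_j\|\le C\||D|^s\psi\|,\qquad \|\Lambda'\psi_j^\sharp\|_{H^1}\le C\|D\psi\|. \tag{2.14}$$
The first term is estimated by Proposition 2.5 ii). For the second, note that $\||D|^s\phi\|^2=\frac12\int_0^\infty|u(y)|^2y^{\ell+s+1/2}\,\mathrm dy$ in each channel, and that the shifts $u\mapsto u(\cdot+t)$, $t\geq 0$, do not increase this integral. For the third, use $|\Lambda''u|\le\Lambda|u|$ and Theorem 2.3 ii). The last inequality follows since $\|\psi_j^\sharp\|\le\|D\psi_j^\sharp\|$ if $t_0=1$.

Next we expand
$$\begin{aligned}\langle|D|^s\psi,|D|^s\zeta_j\rangle={}&\langle|D|^s\psi_j^\sharp,|D|^s\Lambda\psi_j^\sharp\rangle-\langle|D|^s\psi_j^\sharp,|D|^s\Lambda'\psi_j^\sharp\rangle\\&+\langle|D|^s\psi^\flat,|D|^s\zeta_j\rangle+\sum_{i\ne j}\langle|D|^s\psi_i^\sharp,|D|^s\zeta_j\rangle.\end{aligned}$$
All terms but the first are bounded by $C\||D|^s\psi\|^2$. This follows from (2.14), from $|p|^s\le|p|^{s-1}$ on the support of $\widehat{\psi^\flat}$, and from Proposition 2.5 i). With Theorem 2.3 ii) we arrive at
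$$\operatorname{Re}\langle\psi,\varphi\rangle\ge(\theta-C_1)\|\psi\|^2,\qquad \operatorname{Re}\langle D\psi,D\varphi\rangle\ge\mathcal N(\psi)+(\theta-C_1)\|D\psi\|^2, \tag{2.15}$$
where $C_1$ is independent of $\theta$.

Now we estimate the Coulomb terms. For each $j$ write
$$D\psi=D\psi_j^\sharp+\Big(D\psi^\flat+\sum_{i\ne j}D\psi_i^\sharp\Big),\qquad \varphi=\Lambda\psi_j^\sharp+\theta\psi+\Big(\sum_{i\ne j}\zeta_i-\Lambda'\psi_j^\sharp\Big).$$
Both brackets have norm at most $C\|D\psi\|$ in $L^2(r_j^{-1}\mathrm dx)$. Here we use Kato's inequality for $D\psi^\flat$ and $\Lambda'\psi_j^\sharp$, Proposition 2.5 iii) for the terms with $i\ne j$, and (2.14).

Choose $\varepsilon>0$ with $\nu':=(1+\varepsilon)\max_j\nu_j<1$. The inequality $|x+y|^2\le(1+\varepsilon)|x|^2+(1+\varepsilon^{-1})|y|^2$ and Theorem 2.3 i) give
$$\begin{aligned}\int U|D\psi|^2\,\mathrm dx&\le\nu'\mathcal N(\psi)+C_2\|D\psi\|^2,\\ \int U|\varphi|^2\,\mathrm dx&\le\nu'\mathcal N(\psi)+C_2\|D\psi\|^2+C_2\theta^2\int U|\psi|^2\,\mathrm dx,\end{aligned} \tag{2.16}$$
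where $C_2$ is independent of $\theta$.

Take $\theta:=C_1+C_2+K+1$. Then (2.15) implies (2.11), and (2.15), (2.16) imply (2.12) with $\delta=2(1-\nu')$. Finally, (2.13) follows from (2.16), (2.14) and the third inequality in Theorem 2.3 i). $\square$

## 3. The multiplied pencil and spectral approximation

### 3.1. The numerical range of the multiplied pencil

Fix $G$ as in Theorem 2.6, with $K:=3+\|w\|_\infty$. It maps every Gaussian space bijectively onto itself. For $\Psi=(\varphi,\chi)^t\in\mathcal G\oplus D\mathcal G$ put $\psi:=G^{-1}\varphi$ and define the multiplier
$$B\Psi:=\begin{pmatrix}\varphi\\ 2D\psi-\chi\end{pmatrix}.$$
Then $B^2=I$ and
$$B\,\mathcal L(X)=\mathcal L(X)\quad\text{for every Gaussian space }X. \tag{3.1}$$
Thus $B$ is an oblique version of the reflection $I-2P$ in [1, Proposition 4.2]. We have no $L^2$-bound for $B$, so we work directly with the quadratic form of the pencil. Let
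$$|||\Psi|||^2:=\|\varphi\|_{H^{1/2}}^2+\|\psi\|_{H^1}^2+\int(1+|V|)|\chi|^2\,\mathrm dx,\qquad q[\Psi]:=\int\big(U|\psi|^2+w|\varphi|^2\big)\,\mathrm dx.$$
Claims i) and ii) of the next result say that the essential numerical range of the multiplied pencil does not meet $\mathcal I$.

**Theorem 3.1.** *Let $J\subset\mathcal I$ be compact and non-empty. There exist $c,C>0$ such that the following holds for all $\lambda\in J$.*

i) *For all $\Psi\in\mathcal G\oplus D\mathcal G$,*
$$\operatorname{Re}\langle(T-\lambda)\Psi,B\Psi\rangle\ge c\,|||\Psi|||^2-C\,q[\Psi].$$

ii) *If $|||\Psi_n|||$ is bounded and $\Psi_n\xrightarrow{w}0$ in $L^2$, then $q[\Psi_n]\to0$.*

iii) *For every Gaussian space $X$ and all $\Psi\in\mathcal L(X)$,*
$$|||\Psi|||^2\le C\big(\|(T_X-\lambda)\Psi\|^2+q[\Psi]\big), \tag{3.2}$$
$$|||\Psi|||\le C\big(\|T_X\Psi\|+\|\Psi\|\big). \tag{3.3}$$

*Proof.* i) Let $\chi_0:=\chi-D\psi$, $\Psi_+:=(\varphi,D\psi)^t$ and $\Psi_-:=(0,\chi_0)^t$. Then $\Psi=\Psi_++\Psi_-$ and $B\Psi=\Psi_+-\Psi_-$. The mixed terms have zero real part, so
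$$\begin{aligned}\operatorname{Re}\langle(T-\lambda)\Psi,B\Psi\rangle={}&2\operatorname{Re}\langle D\psi,D\varphi\rangle+\int(1-\lambda+V)|\varphi|^2\,\mathrm dx\\&-\int(1+\lambda-V)|D\psi|^2\,\mathrm dx+\int(1+\lambda-V)|\chi_0|^2\,\mathrm dx.\end{aligned}$$
For $\lambda\in J$ we have
$$1-\lambda+V\ge c-U-w,\qquad c\,(1+|V|)\le1+\lambda-V\le K-1+U.$$
By (2.12), the form is therefore at least
$$\delta\,\mathcal N(\psi)+\|D\psi\|^2+c\|\varphi\|^2+c\int(1+|V|)|\chi_0|^2\,\mathrm dx-C\,q[\Psi].$$
By (2.11) and (2.13), the first four terms together dominate a multiple of $|||\Psi|||^2$.

ii) We have $\varphi_n\xrightarrow{w}0$ in $H^{1/2}$. By (2.11), $G^{-1}$ extends to a bounded operator on the $L^2$-closure of $\mathcal G$. Hence $\psi_n\xrightarrow{w}0$ in $L^2$, and thus in $H^1$. The claim follows since $w^{1/2}:H^{1/2}\to L^2$ and $U^{1/2}:H^1\to L^2$ are compact.

iii) By (3.1), the left-hand side in i) equals $\operatorname{Re}\langle(T_X-\lambda)\Psi,B\Psi\rangle$. Since $\|B\Psi\|\le C|||\Psi|||$, we obtain (3.2). Hardy's inequality and (2.11) give $q[\Psi]\le C|||\Psi|||\,\|\Psi\|$, and (3.3) follows. $\square$

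### 3.2. Spectral approximation

Let $\mathcal X$ be the closed linear span in $L^2(\mathbb R^3,\mathbb C^2)$ of all channels with $\ell\le L$. Put
$$\mathcal H_L:=\mathcal X\oplus D|D|^{-1}\mathcal X,$$
and let $\Pi$ be the orthogonal projection onto $\mathcal H_L$. The space $\mathcal X$ is invariant under bounded functions of $|D|$. Hence $\Pi$ commutes with $|D|$ and with $T_0$, and is bounded in every $H^s$. Also $\mathcal L(X)\subset\mathcal H_L$ for every Gaussian space $X$.

In $\mathcal H_L$ we define the symmetric operator
$$T_L:=T_0+\Pi V,\qquad \operatorname{dom}(T_L):=\{\Psi\in\mathcal H_L\cap H^{1/2}:(T_0+\Pi V)\Psi\in L^2\}.$$
If $M=1$ and $L=\infty$, then $\Pi=I$ and $T_L=T$.

**Definition 3.2.** A sequence $(X_n)_{n\in\mathbb N}$ of Gaussian spaces is *complete* if every $\Phi\in\mathcal H_L\cap H^1$ is the $H^1$-limit of some $\Phi_n\in\mathcal L(X_n)$.

The spaces need not be nested. Complete sequences exist by Proposition 4.1 below, whose proof is independent of this section. We abbreviate $T_n:=T_{X_n}$ and $P_n:=P_{X_n}$ for $n\ge1$.

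**Theorem 3.3.** *The operator $T_L$ is selfadjoint. For every complete sequence $(X_n)_{n\in\mathbb N}$ the following holds.*

i) *For $z\in\mathbb C\setminus\mathbb R$ we have $(T_n-z)^{-1}P_n\to(T_L-z)^{-1}\Pi$ strongly.*

ii) *For every $f\in C_c(\mathcal I)$, the operator $f(T_L)$ is compact and $\|f(T_n)P_n-f(T_L)\Pi\|\to0$.*

*Proof.* i) Let $\Theta\in L^2$ and $\Psi_n:=(T_n-z)^{-1}P_n\Theta$. By (3.3), $|||\Psi_n|||$ is bounded. Any weak accumulation point $\Psi$ therefore lies in $\mathcal H_L$ and satisfies $|V|^{1/2}\Psi\in L^2$.

Let $\Phi\in\mathcal H_L\cap H^1$ and choose $\Phi_n$ as in Definition 3.2. Then $(T-\overline z)\Phi_n\to(T-\overline z)\Phi$ in $L^2$, so we may pass to the limit in
$$\langle\Psi_n,(T-\overline z)\Phi_n\rangle=\langle\Theta,\Phi_n\rangle.$$
Since $\Pi$ commutes with $T_0$, we obtain $(T_0-z)\Psi=\Pi\Theta-\Pi V\Psi$. The right-hand side belongs to $H^{-1/2}$, and hence $\Psi\in H^{1/2}$. Thus $\Psi\in\operatorname{dom}(T_L)$ and $(T_L-z)\Psi=\Pi\Theta$.

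This shows that $T_L-z$ is surjective for all non-real $z$, so $T_L$ is selfadjoint. It also shows that the whole sequence converges weakly to $\Psi=(T_L-z)^{-1}\Pi\Theta$. The convergence is strong because
$$-\operatorname{Im}z\,\|\Psi_n\|^2=\operatorname{Im}\langle\Theta,\Psi_n\rangle\longrightarrow\operatorname{Im}\langle\Theta,\Psi\rangle=-\operatorname{Im}z\,\|\Psi\|^2.$$

ii) By i) and the Stone–Weierstrass theorem, $A_n:=f(T_n)P_n$ converges strongly to $A:=f(T_L)\Pi$. The same holds for the adjoints. Let $J\subset\mathcal I$ be a compact interval containing the support of $f$, and let $C$ be the constant in (3.2). Using a partition of unity, we may assume that $f$ is supported in $[\lambda-h,\lambda+h]$, where $\lambda\in J$ and $Ch^2\le\frac12$.

We claim that, along any subsequence,
$$\Theta_n\xrightarrow{w}0\quad\Longrightarrow\quad A_n\Theta_n\to0. \tag{3.4}$$
Indeed, $\Psi_n:=A_n\Theta_n$ tends weakly to zero, and $\|(T_n-\lambda)\Psi_n\|\le h\|\Psi_n\|$. By (3.3) and Theorem 3.1 ii), $q[\Psi_n]\to0$. Now (3.2) yields $\|\Psi_n\|^2\le\frac12\|\Psi_n\|^2+o(1)$, which proves (3.4).

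If $\Theta_k\xrightarrow{w}0$, choose increasing indices $n_k$ with $\|(A_{n_k}-A)\Theta_k\|\le1/k$. Then $A\Theta_k\to0$ by (3.4), so $A$ is compact.

Finally, let $\|\Theta_n\|=1$ and $\Theta_n\xrightarrow{w}\Theta$ along a subsequence. Then
$$(A_n-A)\Theta_n=A_n(\Theta_n-\Theta)-A(\Theta_n-\Theta)+(A_n-A)\Theta\longrightarrow0.$$
Hence $\|A_n-A\|\to0$. $\square$

## 4. Application to atoms and molecules

### 4.1. Complete sequences of Gaussian spaces

Completeness is guaranteed by a Müntz condition, as in the non-relativistic theory of Klahn and Bingel [10]. We include a proof because our spaces are not nested. For a Gaussian space $X$ and a channel $\alpha$ put
$$\Sigma_\alpha(X):=\sum_{a:\;g_{\alpha,a}\in X}\frac a{1+a^2}.$$

**Proposition 4.1.** *If $\Sigma_\alpha(X_n)\to\infty$ for every channel $\alpha$ with $\ell\le L$, then $(X_n)_{n\in\mathbb N}$ is complete.*

*Proof.* Cutting off small and large momenta, we see that the pairs $(\phi,0)^t$ and $(0,D\phi)^t$, with $\phi\in H^2$ in a single channel, span a dense subspace of $\mathcal H_L\cap H^1$. So it suffices to approximate each such $\phi$ in $H^2$ by elements of $X_n$.

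Suppose that this fails for some $\phi$ in a channel $\alpha$. Along a subsequence, there exist $H^2$-unit vectors $h_n$ in this channel which are $H^2$-orthogonal to all $g_{\alpha,a}\in X_n$ and satisfy $h_n\xrightarrow{w}h\ne0$. The functions
$$E_n(a):=\langle g_{\alpha,a},h_n\rangle_{H^2}$$
are holomorphic for $\operatorname{Re}a>0$. They converge pointwise to $E(a):=\langle g_{\alpha,a},h\rangle_{H^2}$. Let $a_i$ be the exponents of $X_n$ in this channel. After passing to a further subsequence, either $\sum_{a_i\ge1}a_i^{-1}\to\infty$ or $\sum_{a_i\le1}a_i\to\infty$.

In the first case we use that $a^{-2}E_n(a)$ is bounded on $\operatorname{Re}a>\frac12$, uniformly in $n$. Division by a Blaschke product gives, for real $a\ge1$,
$$|E_n(a)|\le Ca^2\prod_{a_i\ge1}\frac{|a-a_i|}{a+a_i-1}\le Ca^2\prod_{a_i\ge1}\Big(1-\frac1{(1+a)a_i}\Big)\longrightarrow0.$$
In the second case we argue in the same way in the variable $1/a$. The Fourier transform of $g_{\alpha,a}$ shows that $a^{\ell+3/2}E_n(a)$ is uniformly bounded on $\operatorname{Re}(1/a)>\frac12$.

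In both cases $E\equiv0$. In momentum space, $a^{\ell+3/2}E(a)$ is a Laplace transform in the variable $1/(4a)$. Its vanishing implies $h=0$, a contradiction. $\square$

### 4.2. Application to atoms

**Theorem 4.2.** *Let $M=1$ and $L=\infty$. Let $V$ satisfy (2.1), with any $\nu_1<1$, and let $(X_n)_{n\in\mathbb N}$ be any complete sequence of Gaussian spaces.*

i) *Every $\lambda\in\sigma(T)$ is the limit of some $\lambda_n\in\sigma(T_n)$.*

ii) *No spectral pollution occurs in $\mathcal I$: if $\lambda_n\in\sigma(T_n)$ accumulate at $\lambda\in\mathcal I$, then $\lambda$ is an eigenvalue of $T$.*

iii) *Let $J\subset\mathcal I$ be a compact interval whose endpoints are not in $\sigma(T)$. Then $\|\mathbf 1_J(T_n)P_n-\mathbf 1_J(T)\|\to0$. In particular, for large $n$ the operators $T_n$ and $T$ have the same number of eigenvalues in $J$, counted with multiplicity.*

*Proof.* Here $T_L=T$. Claim i) follows from the strong resolvent convergence in Theorem 3.3 i). By Theorem 3.3 ii), the spectrum of $T$ in $\mathcal I$ is discrete.

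ii) Let $\lambda\in\mathcal I\setminus\sigma(T)$. Choose $f\in C_c(\mathcal I)$ with $f=1$ near $\lambda$ and $f(T)=0$. Then $\|f(T_n)P_n\|\to0$. Hence, for large $n$, the operator $T_n$ has no eigenvalue in a fixed neighbourhood of $\lambda$.

iii) By the previous argument, fixed neighbourhoods of the endpoints of $J$ contain no spectrum of $T$ or, for large $n$, of $T_n$. We may therefore replace $\mathbf 1_J$ by a continuous function and apply Theorem 3.3 ii). $\square$

**Example 4.3.** Let $V=-\nu/|x|$ with $0<\nu<1$. For the physical value of the fine structure constant, this covers all nuclear charges $Z\le137$. Then $\mathcal I=(-1,1)$.

In each channel take even-tempered exponents $a_n\beta_n^{\,i}$, $0\le i\le N_n$, where $\beta_n\searrow1$ and the range of exponents contains $[1,2]$. Let the number of channels grow so as to exhaust all of them. By Proposition 4.1 and Theorem 4.2, the method is spectrally exact in the whole gap. It remains so if we add, for each $n$, any finite number of further Gaussians with arbitrary exponents. Since multiplicities are correct, spurious copies of true eigenvalues are excluded as well.

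### 4.3. Application to molecules

**Theorem 4.4.** *Let $M\ge1$ and let $V$ satisfy (2.1). Let $f\in C_c(\mathcal I)$ and $\varepsilon>0$. There exists $L_0\in\mathbb N$ such that, for every finite $L\ge L_0$, there is a number $\Sigma$ with the following property. If $X$ is a Gaussian space with cut-off $L$, and $\Sigma_\alpha(X)\ge\Sigma$ for all channels with $\ell\le L$, then*
$$\|f(T_X)P_X-f(T)\|<\varepsilon.$$

As in the proof of Theorem 4.2,suitable choices of $f$ show that such bases give the eigenvalues of $T$ in any compact part of $\mathcal I$ to any prescribed accuracy, with correct multiplicities and with no spurious ones.

*Proof.* We write $\Pi_L$ for $\Pi$ and first show that
$$\|f(T_L)\Pi_L-f(T)\|\longrightarrow0,\qquad L\to\infty. \tag{4.1}$$

We use the following fact from the construction of the distinguished extension [16, 11]; see [8, Section 2.2]. If $\max_j\nu_j<1$, then
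$$\|U^{1/2}(T_0+\mathrm is)^{-1}U^{1/2}\|<1\quad\text{for all large }s>0.$$
Applying this to a slightly larger multiple of $U$, we see that the upper limit of this norm as $s\to\infty$ is less than $1$. Moreover, $|V|^{1/2}\le U^{1/2}+w^{1/2}$, the function $w$ is bounded, and $\|(1+U)^{1/2}(T_0+\mathrm is)^{-1}\|\to0$ by Kato's inequality. Hence
$$\||V|^{1/2}(T_0+\mathrm is)^{-1}|V|^{1/2}\|<1$$
for some $s>0$. The Neumann series for the resolvent then shows that $T_0+V+\mathrm is:H^{1/2}\to H^{-1/2}$ is boundedly invertible.

For each $j$, the space $\mathcal H_L$ contains all four-spinors whose partial waves about $R_j$ have degree at most $L-1$. So $(I-\Pi_L)\Psi$ contains only degrees $\ell\ge L$ about each centre. By (2.3) and $\gamma_\ell(0)\le1/\ell$,
$$\int\frac{|(I-\Pi_L)\Psi|^2}{r_j}\,\mathrm dx\le\frac1L\,\||D|^{1/2}\Psi\|^2.$$
For every $\eta>0$ we have $|V|\le\eta+C_\eta U$. Therefore $|V|^{1/2}(I-\Pi_L)$ tends to zero in norm as a map $H^{1/2}\to L^2$. Consequently,
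$$V-\Pi_LV\Pi_L=V(I-\Pi_L)+(I-\Pi_L)V\Pi_L$$
tends to zero in norm as a map $H^{1/2}\to H^{-1/2}$.

It follows that $T_0+\Pi_LV\Pi_L$ converges to $T$ in the norm resolvent sense. This operator is the orthogonal sum of $T_L$ and the part of $T_0$ in $\mathcal H_L^\perp$. The latter has no spectrum in $(-1,1)$, and (4.1) follows.

Choose $L_0$ such that the norm in (4.1) is less than $\varepsilon/2$ for $L\ge L_0$, and fix such an $L$. If no $\Sigma$ had the stated property, there would be Gaussian spaces $X_n$ with $\Sigma_\alpha(X_n)\ge n$ for all channels with $\ell\le L$, and
$$\|f(T_n)P_n-f(T_L)\Pi_L\|\ge\varepsilon/2.$$
This contradicts Proposition 4.1 and Theorem 3.3 ii). $\square$

**Remark 4.5.**

i) The restriction to uncontracted Gaussians cannot be dropped, by the counterexample in [14]. Our argument breaks down there because $G$ multiplies the two Gaussians of a contraction by different numbers, so that (3.1) fails.

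ii) For molecules the threshold $\Sigma$ may depend on $L$. We have not proved spectral exactness when the cut-off and the sets of exponents grow independently of each other. For atoms there is no such restriction.

iii) If $V$ takes positive values, we make no claim about pollution in $(-1,v-1]$. General kinetically balanced bases can pollute this interval even for bounded potentials [13].
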